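\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,fullpage}
\numberwithin{equation}{section}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{thm}[equation]{Theorem}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{algorithm}[equation]{Algorithm}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Pa}{\mathbb{P}(\mathbf{a})}
\newcommand{\Pv}{\mathbb{P}_{\mathrm{var}}(\mathbf{a})}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\Tate}{\mathbf{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\del}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\ce}{\coloneqq}
\newcommand{\defi}[1]{\textsf{#1}}
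\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Proj}{Proj}

\title{Computing weighted sheaf cohomology from an optimal window of degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We compute sheaf cohomology on a weighted projective stack, over the exterior algebra, from as many graded pieces of a module as the sum of the two largest weights. We prove that this is optimal for all weights. The result sharpens and corrects an algorithm of Brown--Erman, whose key lemma we show to hold if and only if the weights satisfy one linear inequality.
\end{abstract}
\maketitle

\section{Introduction}

We give an exterior algebra algorithm for sheaf cohomology on weighted projective stacks that reads as few graded pieces of its input as possible. Let $S=\kk[x_0,\dots,x_n]$, where $\deg(x_k)=a_k$ and $1\le a_0\le\cdots\le a_n$. Let $M$ be a finitely generated graded $S$-module and $\F$ the associated sheaf on the stack $\Pa$. The problem is to find the numbers $h^p(\F(j))$ from finitely many of the spaces $M_d$ and the multiplication maps between them.

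On $\PP^n$, two spaces are enough. Eisenbud--Fl\o ystad--Schreyer \cite{EFS} choose $r>\reg(M)$ and use $M_r$ and $M_{r+1}$ to write down a linear map of free modules over the exterior algebra $E$. The Betti numbers of its kernel are the desired numbers. Brown--Erman \cite{BE25} extend this method to arbitrary weights, using their toric Tate resolutions \cite{BETate}. Here the Koszul dual $\RR(M_{\ge r})=M_{\ge r}\otimes E$ is a differential module of infinite rank. They replace it with the finite submodule
\begin{equation}\label{eqn:BE}
N+\del N,\qquad\text{where}\quad N=\bigoplus_{d=r}^{r+\sigma+1}M_d\otimes E\quad\text{and}\quad\sigma=\sum_{k=0}^n(a_k-1),
\end{equation}
and they resolve this submodule. Thus $N$ involves $\sigma+2$ degrees, and $\del N$ reaches $a_n$ degrees further.

There are two difficulties. First, every variable of degree greater than $1$ lengthens the range of degrees. Second, and contrary to \cite[Lemma 4.10]{BE25}, the submodule \eqref{eqn:BE} can have the wrong homology and the wrong Betti numbers (Example~\ref{ex:counter}). We avoid both by working with the quotient $\RR(M_{[r,c]})$, where $M_{[r,c]}\ce M_{\ge r}/M_{>c}$. This quotient also has extra homology. But the extra homology lies outside an explicit set of bidegrees, and the whole resolution can be built by killing cycles inside that set.

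\subsection{Results for weighted projective stacks}
Write $w^i$ and $w_i$ for the sums of the $i$ largest and the $i$ smallest weights, and set $w^{n+2}\ce w^{n+1}$. The invariant that governs the computation is
\begin{equation}\label{eqn:tau}
\tau(M)\ce\sup\{\,j+w^{i+1} : H^i_\m(M)_j\ne0\,\},
\end{equation}
which is at most $\reg(M)+\sigma+1$. Our main result, Theorem~\ref{thm:main}, says that Algorithm~\ref{alg:main} computes the minimal free resolution of $\RR(M_{\ge r})$, and every number $h^p(\F(j))$, from $M_{[r,c]}$ whenever
\begin{equation}\label{eqn:window}
c-r+1\ \ge\ a_{n-1}+a_n\qquad\text{and}\qquad c\ \ge\ \tau(M).
\end{equation}
In particular, only the top $a_{n-1}+a_n$ of the degrees of $N$ are needed. On $\PP(1,2,\dots,n+1)$, this is $2n+1$ degrees in place of $\binom{n+1}{2}+2$.

Three questions arise from this:
\begin{enumerate}
\item Could some other method use fewer degrees, or lower ones?
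\item For which weights is \eqref{eqn:BE} correct, and how small can a correct submodule be?
\item Must one resolve a differential module at all?
\end{enumerate}

The answer to (1) is no, for every choice of weights (Theorem~\ref{thm:optimal}). Fix any upper bounds on the degrees of the local cohomology modules $H^i_\m(M)$. Then no set of fewer than $a_{n-1}+a_n$ degrees, consecutive or not, determines the cohomology table for all modules obeying the bounds. An interval $[r,c]$ does so exactly when \eqref{eqn:window} holds for all of these modules.

The answer to (2) depends on the integer
\begin{equation}\label{eqn:delta}
\delta\ce w^q-w_{q+1},\qquad\text{where } q\ce\lfloor n/2\rfloor.
\end{equation}
The statement of \cite[Lemma 4.10]{BE25} holds for all modules if and only if $\delta\le0$ (Corollary~\ref{cor:BE}). So it holds on $\PP(1,1,2)$ and $\PP(1,2,3)$, and it fails on $\PP(1,1,3)$ and $\PP(1,1,1,2,2)$. For any weights and $r\gg0$, we show that $\RR(M_{\ge r})$ has a unique smallest quasi-isomorphic submodule, which involves at most $a_n$ degrees. On the other hand, $\delta$ degrees may be unavoidable even when $r-\reg(M)$ is arbitrarily large (Theorem~\ref{thm:negative}). Since $\delta$ can greatly exceed $a_{n-1}+a_n$, no choice of submodule could give Theorem~\ref{thm:main}.

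The answer to (3) is also no. The numbers $h^p(\F(j))$ are Betti numbers of an explicit ordinary module over an exterior algebra on $n+2$ variables (Theorem~\ref{thm:ordinary}). Methods for resolving such modules, for instance \cite{BR26}, therefore apply.

\subsection{Results for weighted projective spaces}
On the variety $\Pv=\Proj(S)$, the sheaves $\widetilde M\otimes\OO(j)$ and $\widetilde{M(j)}$ can differ. To compute the cohomology of the former, Brown--Erman use one resolution for each residue class of $j$ modulo $\ell\ce\lcm(a_0,\dots,a_n)$ \cite[\S5]{BE25}. We show that a single resolution handles all $j$ (Theorem~\ref{thm:variety}).

\medskip

Besides \cite{BE25}, the closest earlier work is \cite{BEpos}. From it we take the integers $w^i$ and $w_i$, and the idea of using them to track degrees in a resolution over $E$. By \cite[Corollary 1.8]{BEpos}, the module $M_{\ge r}$ is presented in degrees less than $r+a_{n-1}+a_n$ when $r\gg0$. So it was known that a high enough window of this length determines $\F$ abstractly. We add an algorithm that stays inside the window, the exact range of windows, and the lower bounds. For the relation between Tate resolutions and derived categories of toric varieties, see \cite{BEKoszul}.

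Like the algorithms of \cite{EFS,BE25}, ours needs a bound on local cohomology as input, and we make no claims about running times. When $\delta>0$, we do not determine the least number of degrees that a quasi-isomorphic submodule needs uniformly in the regularity; see Remark~\ref{rem:width}.

\subsection*{Overview of the paper}
In \S\ref{sec:DM}, we explain how to resolve a differential module using only a prescribed set of bidegrees. In \S\ref{sec:tate}, we relate resolutions of truncations to sheaf cohomology. We give the algorithm and prove its optimality in \S\ref{sec:alg}. We study finite submodules in \S\ref{sec:models}, and we treat weighted projective spaces in \S\ref{sec:variety}.

\subsection*{Notation}
Throughout, $\kk$ is any field, $n\ge1$, $\m=(x_0,\dots,x_n)$, $a=\sum_k a_k$, and $E=\bigwedge_\kk(e_0,\dots,e_n)$. For $I\subseteq\{0,\dots,n\}$, we put $a_I=\sum_{k\in I}a_k$, and $e_I$ is the product of the $e_k$ with $k\in I$, in increasing order. The letter $M$ always denotes a finitely generated graded $S$-module. Its regularity, in the sense of Benson \cite{Benson}, is $\reg(M)=\sup\{i+j: H^i_\m(M)_j\ne0\}$. Statement numbers in \cite{BE25,BEpos} refer to the arXiv versions.

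\section{Resolving differential $E$-modules}\label{sec:DM}

A \defi{differential $E$-module} is a bigraded right $E$-module $D=\bigoplus D^i_j$ with an $E$-linear map $\del$ such that
\[
\del^2=0,\qquad \del(D^i_j)\subseteq D^{i+1}_j,\qquad D^i_j\,e_k\subseteq D^{i+1}_{j-a_k}.
\]
Elements of $D^i_j$ have \defi{position} $(i,j)$ and \defi{degree} $j$. Our $D^i_j$ is written $D_{(j+a;\,n+1-i)}$ in \cite{BE25}. Each $D_j=\bigoplus_iD^i_j$ is a cochain complex of vector spaces. The cone of a morphism $\e\colon F\to D$ has terms $D^i_j\oplus F^{i+1}_j$ and differential $(u,v)\mapsto(\del u+\e v,-\del v)$.

We call $F$ a \defi{free flag} if it is a direct sum of free modules $F^{(0)},F^{(1)},\dots$ with $\del F^{(s)}\subseteq\bigoplus_{s'<s}F^{(s')}$. It is \defi{minimal} if $F\otimes_E\kk$ has zero differential. A \defi{minimal free resolution} of $D$ is a quasi-isomorphism from a minimal free flag to $D$.

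Let $\Gamma$ be the graded $\kk$-dual of $S$. It is an $S$-module in nonpositive degrees. We make $D\otimes_\kk\Gamma$ into a complex of graded vector spaces with differential
\[
u\otimes\gamma\ \longmapsto\ \del u\otimes\gamma+(-1)^i\sum_k ue_k\otimes x_k\gamma\qquad(u\in D^i).
\]
The \defi{Betti numbers} of $D$ are $\beta^i_j(D)\ce\dim_\kk H^i(D\otimes\Gamma)_j$.

\begin{lemma}\label{lem:cartan}
Let $D$ be a differential $E$-module.
\begin{enumerate}
\item The exact functor $-\otimes\Gamma$ preserves quasi-isomorphisms.
\item If $D_{j'}$ is exact for all $j'>j$, then $D_j\to(D\otimes\Gamma)_j$ is a quasi-isomorphism.
\item If $F$ is a free flag, then the projection $F\otimes\Gamma\to F\otimes_E\kk$ is a quasi-isomorphism.
\end{enumerate}
In particular, a minimal free resolution of $D$ has $\beta^i_j(D)$ generators in position $(i,j)$.
\end{lemma}

\begin{proof}
The submodules $\Gamma_{\ge-s}$, for $s\ge0$, give an increasing exhaustive filtration of $(D\otimes\Gamma)_j$ with quotients $D_{j+s}\otimes\Gamma_{-s}$. This proves (1) and (2). The complex $E\otimes\Gamma$ is the Cartan resolution of $\kk$ over $E$ (see \cite{AHH}), so (3) holds for free modules with zero differential. The general case follows by induction along the flag and passage to the union.
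\end{proof}

Given $c\in\Z$, we call a position $(i,j)$ \defi{$c$-admissible} if $0\le i\le n+1$ and $j+w^{i+1}\le c$. The next procedure is the usual one for killing cycles one degree at a time, as in \cite{BBG}, except that it ignores all other positions.

\begin{algorithm}[Admissible resolution]\label{alg:res}
Let $D$ be a differential $E$-module with each $D_j$ finite dimensional, and let $c\in\Z$. Begin with $F=0$ and the zero map $\e\colon F\to D$. For $j=c,c-1,c-2,\dots$, do the following.
\begin{enumerate}
\item For each $i$ such that $(i,j)$ is $c$-admissible, choose cycles $(u,v)\in D^i_j\oplus F^{i+1}_j$ whose classes form a basis of $H^i(\cone(\e))_j$.
\item For each chosen cycle, adjoin to $F$ a free generator $g$ in position $(i,j)$, with $\e(g)=u$ and $\del g=-v$.
\end{enumerate}
Each such $v$ has degree $j$ and is a combination of generators of degree greater than $j$. So the result is a morphism $\e\colon F\to D$ from a minimal free flag.
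\end{algorithm}

\begin{prop}\label{prop:res}
Let $D$ be a differential $E$-module such that $D_j$ is finite dimensional for all $j$ and exact for $j\gg0$. Assume that $\beta^i_j(D)=0$ unless $(i,j)$ is $c$-admissible. Let $D'\subseteq D$ be a differential submodule such that $(D')^{i'}_j=0$ whenever $(i,j)$ is $c$-admissible and $i'\le i+1$. Then the morphism $F\to D/D'$ produced by Algorithm~\ref{alg:res} lifts uniquely to $D$, and the lift is a minimal free resolution of $D$.
\end{prop}

\begin{proof}
A generator $g$ of $F$ lies in an admissible position $(i,j)$, and $D\to D/D'$ is bijective in positions $(i,j)$ and $(i+1,j)$. Hence $\e(g)$ lifts uniquely, and the equation $\del\e(g)=\e(\del g)$ still holds for the lift.

Let $F_{>j}$ be the part of $F$ built before step $j$, and put $C=\cone(F_{>j}\to D)$. We show by descending induction on $j$ that $C$ is exact in degrees greater than $j$. This holds for $j\gg0$, so assume it for some $j$. The quotient $C/D$ is a free flag with no generators of degree $j$. Lemma~\ref{lem:cartan}(2) and (3) therefore give
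\[
H^i(C)_j\cong H^i(C\otimes\Gamma)_j\cong H^i(D\otimes\Gamma)_j.
\]
So $H^i(C)_j$ vanishes unless $(i,j)$ is admissible. If $(i,j)$ is admissible, then $C_j$ and $(C/D')_j$ agree in cohomological degrees at most $i+1$. Thus step $j$ chooses a basis for the entire cohomology of $C_j$. Adjoining the new generators makes the cone exact in degree $j$ and does not change it in higher degrees. This completes the induction.
\end{proof}

\section{Tate resolutions and truncations}\label{sec:tate}

\subsection{The BGG functor and local cohomology}
The weighted BGG functor sends $M$ to $\RR(M)=M\otimes_\kk E$, where
\begin{equation}\label{eqn:R}
\RR(M)^i_j=\bigoplus_{|I|=i}M_{j+a_I}\otimes e_I\qquad\text{and}\qquad\del(m\otimes f)=\sum_kx_km\otimes e_kf.
\end{equation}
This is the Koszul cochain complex of $M$, so its cohomology is finite dimensional. The next fact is a form of \cite[Theorems 3.3 and 3.7]{BETate}. We include a proof because we allow $H^0_\m(M)\ne0$.

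\begin{prop}\label{prop:local}
We have $\beta^i_j(\RR(M))=\dim_\kk H^i_\m(M)_j$ for all $i$ and $j$.
\end{prop}

\begin{proof}
The complex $\RR(M)\otimes\Gamma$ is the Koszul cochain complex of the operators $x_k\otimes1+1\otimes x_k$ on $M\otimes\Gamma$. Rescaling the dual of each monomial $x^\nu$ by $(-1)^{|\nu|}$ turns these into $x_k\otimes1-1\otimes x_k$. The Koszul complex on the latter elements resolves $S$ over $S\otimes S$. Hence
\[
H^i(\RR(M)\otimes\Gamma)\cong\Tor^S_{n+1-i}(M,\Gamma(a)).
\]
The \v{C}ech complex on $x_0,\dots,x_n$ is a flat resolution of $H^{n+1}_\m(S)\cong\Gamma(a)$, so the right side is $H^i_\m(M)$.
\end{proof}

By Proposition~\ref{prop:res} with $D'=0$ and $c\ge\tau(M)$, the module $\RR(M)$ has a minimal free resolution. Its generators satisfy $i+j\le\reg(M)$, and multiplication by $e_k$ does not increase $i+j$. This recovers a bound of Symonds \cite[Proposition 1.2]{Symonds}:
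\begin{equation}\label{eqn:symonds}
H^i(\RR(M))_j=0\qquad\text{for } i+j>\reg(M).
\end{equation}

\subsection{Truncations}

\begin{lemma}\label{lem:trunc}
We have $\tau(M)\le\reg(M)+\sigma+1$. For every $r\in\Z$, we also have
\[
\tau(M_{\ge r})\le\max\{\tau(M),\,r-1+a_{n-1}+a_n\}\qquad\text{and}\qquad\reg(M_{\ge r})\le\max\{\reg(M),\,r\}.
\]
\end{lemma}

\begin{proof}
The first claim holds because $w^{i+1}\le\sigma+i+1$. The module $M/M_{\ge r}$ has finite length and lives in degrees less than $r$. By the long exact sequence in local cohomology, if $H^i_\m(M_{\ge r})_j\ne0$, then either $H^i_\m(M)_j\ne0$, or else $i=1$ and $j<r$. The other two claims follow.
\end{proof}

The \defi{Tate resolution} $\Tate(\F)$ is a minimal, exact, free differential $E$-module. For any $s>\reg(M)$, it is isomorphic to the cone of a minimal free resolution of $\RR(M_{\ge s})$ \cite[Theorem 3.9]{BE25}. We need to truncate without regard to regularity. The ``if'' direction of (2) below is essentially in \cite[\S2.3]{BEpos}.

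\begin{thm}\label{thm:tate}
Let $r$ be any integer, let $\e\colon F\to\RR(M_{\ge r})$ be a minimal free resolution, and let $\beta^i_j$ be the number of generators of $F$ in position $(i,j)$.
\begin{enumerate}
\item We have $h^0(\F(j))=\dim_\kk(M_{\ge r})_j-\beta^0_j+\beta^1_j$, and $h^p(\F(j))=\beta^{p+1}_j$ for $p>0$.
\item We have $\cone(\e)\cong\Tate(\F)$ if and only if $H^0_\m(M)_{\ge r}=0$.
\end{enumerate}
\end{thm}

\begin{proof}
Part (1) follows from Proposition~\ref{prop:local}, the isomorphisms $H^p(\F(j))\cong H^{p+1}_\m(M_{\ge r})_j$ for $p>0$, and the exact sequence
\[
0\to H^0_\m(M_{\ge r})_j\to(M_{\ge r})_j\to H^0(\F(j))\to H^1_\m(M_{\ge r})_j\to0.
\]

For (2), put $T=\cone(\e)$. If $H^0_\m(M)_{\ge r}\ne0$, then $M_{\ge r}$ contains some $m\ne0$ killed by $\m$. The cycle $m\otimes1$ lies in the image of $\e$, because there are no boundaries in cohomological degree $0$. So $T$ is not minimal.

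If $H^0_\m(M)_{\ge r}=0$, then $F^i=0$ for $i\le0$, so $T$ is minimal. Choose $s>\max\{r,\reg(M)\}$. The quotient $T/\RR(M_{\ge s})$ is minimal and free, and the degrees of its generators are bounded above. Ordering them by decreasing degree makes it a free flag. Since $T$ is exact, it is the cone of a quasi-isomorphism from a shift of this quotient to $\RR(M_{\ge s})$. Thus $T\cong\Tate(\F)$.
\end{proof}

\section{The algorithm and its optimality}\label{sec:alg}

\begin{algorithm}\label{alg:main}
To compute the numbers $h^p(\F(j))$ for $\F=\widetilde M$ and $j\ge j_0$, do the following.
\begin{enumerate}
\item Choose $c\ge\tau(M)$ and $r\le c+1-a_{n-1}-a_n$. For $M\ne0$, one may take $c=\reg(M)+\sigma+1$.
\item Form the finite rank differential module $\RR(M_{[r,c]})$.
\item Apply Algorithm~\ref{alg:res} to it, down to degree $j_0$. Let $\beta^i_j$ be the number of generators adjoined in position $(i,j)$.
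\item For $j_0\le j\le c$, return $\dim_\kk(M_{[r,c]})_j-\beta^0_j+\beta^1_j$ if $p=0$, and $\beta^{p+1}_j$ if $p>0$.
\item For $j>c$, return $0$ if $p>0$, and $\chi(\F(j))$ if $p=0$. This Euler characteristic is found recursively from $\sum_I(-1)^{|I|}\chi(\F(j-a_I))=0$, after lowering $j_0$ to $c+1-a$ if necessary.
\end{enumerate}
\end{algorithm}

\begin{thm}\label{thm:main}
Suppose that $c\ge\tau(M)$ and $c-r+1\ge a_{n-1}+a_n$. The morphism $F\to\RR(M_{[r,c]})$ produced by Algorithm~\ref{alg:res} lifts uniquely to $\RR(M_{\ge r})$, and the lift $\e$ is a minimal free resolution. Algorithm~\ref{alg:main} returns $h^p(\F(j))$. If $H^0_\m(M)_{\ge r}=0$, then $\cone(\e)\cong\Tate(\F)$.
\end{thm}

\begin{proof}
Put $D=\RR(M_{\ge r})$ and $D'=\RR(M_{>c})$, so that $D/D'=\RR(M_{[r,c]})$. Lemma~\ref{lem:trunc} gives $\tau(M_{\ge r})\le c$. By Proposition~\ref{prop:local}, this says that the nonzero Betti numbers of $D$ lie in $c$-admissible positions. If $(i,j)$ is $c$-admissible and $|I|\le i+1$, then $j+a_I\le c$. So $(D')^{i'}_j=0$ for $i'\le i+1$, by \eqref{eqn:R}. Proposition~\ref{prop:res} now gives the first claim. Theorem~\ref{thm:tate} gives the last claim and justifies Step (4). No position with $j>c$ is admissible, so $\F(j)$ has no higher cohomology for $j>c$. The recursion in Step (5) holds because the Koszul complex of $\F$ is exact on $\Pa$.
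\end{proof}

\begin{example}
Consider the curve $C\subseteq\PP(1,1,2)$ with coordinate ring $M=S/(x_0^4+x_1^4+x_2^2)$, the running example of \cite{BE25}. Its only local cohomology module is $H^2_\m(M)$, which ends in degree $0$. So $\tau(M)=4$, and we use $M_2$, $M_3$ and $M_4$, of dimensions $4$, $6$ and $8$. In degree $j=1$, the cone is
\[
M_2^{\oplus2}\oplus M_3\longrightarrow M_3\oplus M_4^{\oplus2}.
\]
The kernel has dimension $2=h^0(\OO_C(1))$. The cokernel has dimension $10$ and is caused by discarding $M_5$. Its position $(2,1)$ is not admissible, so the algorithm ignores it. In degree $j=0$, the cone is $\kk^8\to\kk^{16}\to\kk^8$, and its cohomology gives $h^0(\OO_C)=h^1(\OO_C)=1$.
\end{example}

\begin{remark}
The terms of the cone in positions $(i-1,j)$ and $(i,j)$ involve only generators whose positions satisfy $i'+j'\ge i+j$. To find $\beta^i_j$, one may therefore skip all positions with $i'+j'<i+j$. If $r\ge\reg(M)$ and $p+j<r$, the generators needed for $h^p(\F(j))$ thus lie on $r-p-j$ diagonals. This matches the number of iterations in \cite[Algorithm 4.13]{BE25}.
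\end{remark}

We turn to optimality. For a finite set $\Theta\subseteq\Z$, let $M|_\Theta$ be the collection of spaces $M_d$ with $d\in\Theta$, together with the maps $x_k\colon M_d\to M_{d+a_k}$ for $d,d+a_k\in\Theta$. These are exactly the data in the corresponding block of the differential of $\RR(M)$. We say that $\Theta$ \defi{suffices} for a class of modules if any two members with isomorphic restrictions to $\Theta$ have the same numbers $h^p(\widetilde M(j))$ for all $p$ and $j$.

\begin{thm}\label{thm:optimal}
Fix integers $t_0,\dots,t_{n+1}$, and let $\cC$ be the class of modules $M$ such that $H^i_\m(M)_j=0$ whenever $j>t_i$. If a finite set $\Theta$ suffices for $\cC$, then
\[
|\Theta|\ge a_{n-1}+a_n\qquad\text{and}\qquad\max\Theta\ge t_i+w^{i+1}\quad\text{for all } i.
\]
Conversely, every interval satisfying these inequalities suffices for $\cC$, by way of Algorithm~\ref{alg:main}.
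\end{thm}

\begin{proof}
The converse is Theorem~\ref{thm:main}. In the examples below, the variables that are not mentioned act as zero.

Suppose that $|\Theta|<a_{n-1}+a_n$. Write $x=x_{n-1}$, $y=x_n$, $a_{n-1}=gu$ and $a_n=gv$, with $u$ and $v$ coprime. Some residue class modulo $g$ contains fewer than $u+v$ elements of $\Theta$. After translating $\Theta$ and the $t_i$, we may assume that it is the class of $0$. Our modules will live in degrees divisible by $g$, so we discard the rest of $\Theta$.

Form a graph on $\Theta$ with edges $d\to d+gu$ labeled $x$ and edges $d\to d+gv$ labeled $y$. Multiply the labels around a simple cycle, inverting those traversed backwards. The result is a Laurent monomial of degree $0$, hence a power of $z\ce x^vy^{-u}$. The cycle has fewer than $u+v$ edges, so this power is $1$. We can therefore choose Laurent monomials $\mu_d$ of degree $d$, for $d\in\Theta$, such that $\mu_{d+gu}=x\mu_d$ and $\mu_{d+gv}=y\mu_d$ along all edges.

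Let $K_s=y^{-su}\,\kk[x,y]$. There are integers $\lambda_d$ and $\lambda'_d$, independent of $s$, such that $(K_s)_d$ has basis
\[
\{\mu_dz^m:\lambda_d\le m\le\lambda'_d+s\}.
\]
The maps in $K_s|_\Theta$ preserve $m$. So $K_s|_\Theta=\bigoplus_mV_{s,m}$, and $V_{s,m}$ is determined up to isomorphism by the set of $d$ with $\lambda_d\le m\le\lambda'_d+s$. Fix $m_0$ with $m_0\ge\lambda_d$ for all $d$, and take $s$ so large that $m_0\le\lambda'_d+s$ for all $d$. Then $V_{s+1,m}\cong V_{s,m}$ for $m\le m_0$, and $V_{s+1,m+1}\cong V_{s,m}$ for $m\ge m_0$. Thus $K_{s+1}|_\Theta\cong K_s|_\Theta\oplus V$, where $V=V_{s,m_0}$ does not depend on $s$. It follows that
\[
(K_s\oplus K_{s+2})|_\Theta\cong(K_{s+1}\oplus K_{s+1})|_\Theta.
\]
Both modules are free over $\kk[x,y]$, and they lie in $\cC$ for $s\gg0$. They have depth $2$, so the numbers $h^0$ are given by their Hilbert functions. These differ in degree $-(s+2)guv$. Hence $\Theta$ does not suffice.

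Now suppose that $c\ce\max\Theta<t_i+w^{i+1}$ for some $i$. If $i=n+1$, then $S(-c-1)$ and $0$ lie in $\cC$, and $\Theta$ does not distinguish them. If $i\le n$, put
\[
A=\kk[x_{n-i},\dots,x_n],\qquad K=A(sa_n-c-1),\qquad K'=K/x_n^sK.
\]
For $s\gg0$ we have $K\in\cC$. The module $K'$ is Cohen--Macaulay of dimension $i$. Since $x_n^sK\cong A(-c-1)$, the module $H^i_\m(K')$ embeds in $H^{i+1}_\m(A(-c-1))$, which ends in degree $c+1-w^{i+1}\le t_i$. So $K'\in\cC$. The modules $K$ and $K'$ agree in degrees at most $c$. Their Hilbert functions differ in arbitrarily large degrees, so their cohomology tables differ.
\end{proof}

Taking $t_i=\rho-i$, we have $\max_i(t_i+w^{i+1})=\rho+\sigma+1$, which gives the following.

\begin{cor}
An interval $[r,c]$ suffices for the modules of regularity at most $\rho$ if and only if it contains at least $\max\{a_{n-1}+a_n,\ \sigma+2-(r-\rho)\}$ degrees.
\end{cor}

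\section{Finite models}\label{sec:models}

A \defi{model} of $\RR(M_{\ge r})$ is a differential submodule $P$ whose inclusion is a quasi-isomorphism. Its \defi{width} is the least $w\in\{0,1,\dots,\infty\}$ such that $P\subseteq\bigoplus_{r\le d<r+w}M_d\otimes E$.

\subsection{A model for all weights}
We first give a replacement for \eqref{eqn:BE} that is valid in the whole range considered in \cite{BE25}.

\begin{prop}\label{prop:soft}
Let $r\ge\reg(M)$. Let $P\subseteq\RR(M_{\ge r})$ be spanned by all elements in positions with $i+j<r$ and all cycles in positions with $i+j=r$. Then $P$ is a model of width at most $\sigma+1$, and it is determined by $M_{[r,r+\sigma+1]}$.
\end{prop}

\begin{proof}
The differential raises $i+j$ by $1$. Multiplication by $e_k$ preserves cycles and does not raise $i+j$. So $P$ is a differential submodule. Its cohomology is that of $\RR(M_{\ge r})$ for $i+j\le r$, and zero otherwise. It is thus a model, by \eqref{eqn:symonds} and Lemma~\ref{lem:trunc}. The remaining claims follow from \eqref{eqn:R} and the inequality $a_I\le|I|+\sigma$.
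\end{proof}

Let $E^+=\bigwedge_\kk(e_0,\dots,e_n,e_\infty)$, where $e_\infty$ has position $(1,0)$. A differential $E$-module $D$ becomes an ordinary bigraded $E^+$-module by setting $ue_\infty=(-1)^i\del u$ for $u\in D^i$. This is the familiar description of differential modules by dual numbers (see, e.g., \cite{RZ}). Resolutions over $E^+$ are not resolutions of differential modules, but their Betti numbers stabilize to the ones we want.

\begin{thm}\label{thm:ordinary}
Let $r$ and $P$ be as in Proposition~\ref{prop:soft}. For $p\ge0$, $j<r$, and any $s\ge\max\{0,\,r-p-j-1\}$, we have
\[
h^p(\F(j))=\dim_\kk\Tor_s^{E^+}(P,\kk)^{p+s+1}_j.
\]
\end{thm}

\begin{proof}
The generators in step $s$ of the Cartan resolution of $\kk$ over $E^+$ are dual to the monomials $x^\nu x_\infty^{s-|\nu|}$, and they have positions $(s,-\deg x^\nu)$. Identify their span with the span $\Gamma^{\le s}\subseteq\Gamma$ of the duals of the $x^\nu$ with $|\nu|\le s$. Then $\Tor_s^{E^+}(P,\kk)^{i+s}_j$ is the homology of
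\[
(P^{i-1}\otimes\Gamma^{\le s+1})_j\to(P^i\otimes\Gamma^{\le s})_j\to(P^{i+1}\otimes\Gamma^{\le s-1})_j.
\]
Since $P^{i'}_{j'}=0$ for $i'+j'>r$, only monomials with $|\nu|\le\deg x^\nu\le r-i'-j$ contribute to $(P^{i'}\otimes\Gamma)_j$. For $s\ge r-i-j$, the three displayed terms are therefore full terms of $(P\otimes\Gamma)_j$, and the maps agree up to sign. So the homology has dimension $\beta^i_j(P)=\beta^i_j(\RR(M_{\ge r}))$. Now take $i=p+1$ and apply Theorem~\ref{thm:tate}(1), noting that $(M_{\ge r})_j$ and $\beta^0_j$ vanish for $j<r$.
\end{proof}

\subsection{The smallest model}
For $c\in\Z$, put
\[
L_c\ce\bigoplus_{d\le c}M_d\otimes E\qquad\text{and}\qquad Q_c\ce\RR(M)/(L_c+\del L_c).
\]
For $c\ge r-1$, let $P_{r,c}$ be the kernel of the surjection $\RR(M_{\ge r})\to Q_c$. It is a model if and only if $Q_c$ is exact. Two cases are of interest.

If $c\ge r+a_n-1$, then $\del L_{r-1}\subseteq L_c$. Hence $L_c+\del L_c=L_{r-1}\oplus(N+\del N)$, where $N=\bigoplus_{d=r}^cM_d\otimes E$, and so $P_{r,c}=N+\del N$. In particular, \eqref{eqn:BE} is $P_{r,r+\sigma+1}$.

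At the other extreme, let $\psi\colon L_{r-1}\to\RR(M_{\ge r})$ be $\del$ followed by the projection along $L_{r-1}$. Then $P_{r,r-1}=\im(\psi)$, which involves only $M_r,\dots,M_{r+a_n-1}$.

\begin{thm}\label{thm:positive}
With $\delta$ as in \eqref{eqn:delta}, the following hold.
\begin{enumerate}
\item Every model of $\RR(M_{\ge r})$ contains $\im(\psi)$.
\item The module $Q_c$ is exact for $c\gg0$.
\item If $\delta\le0$, then $Q_c$ is exact for all $c\ge\reg(M)+\sigma$.
\end{enumerate}
Thus $\im(\psi)$ is the unique smallest model for $r\gg0$. If $\delta\le0$, this holds for all $r>\reg(M)+\sigma$.
\end{thm}

\begin{proof}
(1) Let $P$ be a model, and let $m\in M_j$ with $j<r$. We show that $\psi(m\otimes1)\in P$ by descending induction on $j$. Write $\del(m\otimes1)=u+\psi(m\otimes1)$, where $u=\sum_{j+a_k<r}x_km\otimes e_k$. From $\del^2=0$ we get $\del\psi(m\otimes1)=-\psi(u)$, which lies in $P$ by induction. So $\psi(m\otimes1)$ is a cycle of $\RR(M_{\ge r})/P$ in position $(1,j)$. This quotient is exact and vanishes in position $(0,j)$, so the cycle is zero.

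(2) Let $\Delta$ be a family of subsets of $\{0,\dots,n\}$ that is closed under taking subsets. Put $L_\Delta=\bigoplus_{I\in\Delta}M\otimes e_I$ and $Q_\Delta=\RR(M)/(L_\Delta+\del L_\Delta)$. We view $Q_\Delta$ as a bounded complex of finitely generated graded $S$-modules. The contraction $\iota_k$ dual to $e_k$ preserves $L_\Delta$ and satisfies $\del\iota_k+\iota_k\del=x_k$. It therefore descends to $Q_\Delta$, and so $\m$ kills $H(Q_\Delta)$. There are finitely many $\Delta$, so there is a $j_0$ such that every $Q_\Delta$ is exact in degrees $j>j_0$.

Let $c\ge j_0+a$. For $j\le j_0$ we have $(Q_c)_j=0$. For $j>j_0$ we have $(Q_c)_j=(Q_\Delta)_j$, where $\Delta=\{I:j+a_I\le c\}$. So $Q_c$ is exact.

(3) Passing from $i-1$ to $i$ changes $w^i-w_{i+1}$ by $a_{n+1-i}-a_i$. This is nonnegative for $i\le q$ and nonpositive for $i>q$. So $\delta\le0$ implies that $w^i\le w_{i+1}$ for $0\le i\le n$.

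If $j+w^i\le c$, then $(Q_c)^i_j=0$. Suppose that $j+w^i>c$. Then either $i=n+1$ or $j+w_{i+1}>c$, and in both cases $(L_c)^{i+1}_j=0$. A cycle of $Q_c$ in position $(i,j)$ is therefore represented by some $z$ with $\del z=\del u$, where $u\in(L_c)^i_j$. Since $i+j\ge j+w^i-\sigma>\reg(M)$, the cycle $z-u$ is a boundary in $\RR(M)$, by \eqref{eqn:symonds}. So $z$ is a boundary in $Q_c$.
\end{proof}

\subsection{Counterexamples}
The proof of \cite[Lemma 4.10]{BE25} shows that the inclusion of \eqref{eqn:BE} is surjective on homology. The injectivity asserted there can fail.

\begin{example}\label{ex:counter}
Take the weights $(1,1,4)$, so that $\sigma=3$. Let $A=\kk[x_0,x_1]$ and $M=A^3$, with
\[
x_2\cdot(f,g,h)=(x_0^4g+x_1^4h,\,0,\,0).
\]
Since $M$ is finite and free over $A$, we have $\reg(M)=0$. Take $r=1$, so that \eqref{eqn:BE} is $P_{1,5}=N+\del N$. We have
\[
\del\bigl((0,x_1^3,0)\,e_0+(0,0,x_0^3)\,e_1+(x_0^3x_1^3,0,0)\,e_2\bigr)=(0,-x_1^4,x_0^4)\,e_0e_1.
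\]
The right side lies in $N$ and is a boundary in $\RR(M_{\ge1})$. If it were a boundary in $N+\del N$, it would equal $\del(m_0e_0+m_1e_1)$ with $m_0,m_1\in M_3$. Then $x_2m_0=x_2m_1=0$, which forces $m_0,m_1\in A\oplus0\oplus0$. This is impossible, so $N+\del N$ is not a model.

The Betti numbers are affected too. By the proof of Theorem~\ref{thm:positive}(3), the cohomology of $Q_5$ lies in positions with $j+w_{i+1}\le5<j+w^i$, namely $(1,2)$ and $(1,3)$. For $j=2,3$, the space $H^1(Q_5)_j$ consists of the elements of $(M/x_2M)_{j+4}$ killed by $x_0$ and $x_1$. Thus $H(Q_5)$ is one dimensional, in position $(1,2)$. The filtration in Lemma~\ref{lem:cartan} gives $\beta^1_j(Q_5)=\dim S_{2-j}$. All local cohomology of $M_{\ge1}$ vanishes in degree $-1$, so the long exact sequence gives
\[
\beta^2_{-1}(N+\del N)=\dim S_3=4.
\]
According to \cite[Corollary 4.12]{BE25}, this number should be $h^1(\F(-1))$, which is $0$.
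\end{example}

The example stores a syzygy of high degree in a module of low regularity. The same can be done whenever $\delta>0$. In that case $q\ge1$, and we use the disjoint sets $X=\{0,\dots,q\}$ and $Y=\{n-q+1,\dots,n\}$.

\begin{lemma}\label{lem:zigzag}
Assume that $\delta>0$. For every $d\ge0$, there exist a Cohen--Macaulay module $M$ of dimension $q+1$ with $\reg(M)\le q$, and a homogeneous element $z\in\RR(M)$, such that:
\begin{enumerate}
\item $\del z\in M_{d-\delta}\otimes e_X$;
\item for every $u\in\RR(M)$, the component of $z+\del u$ in $M_d\otimes e_Y$ is nonzero.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A=\kk[x_0,\dots,x_q]$, and let $W=(A/A_{>d})^*(-d)$, where $*$ is the graded $\kk$-dual. Then $W_d\cong\kk$ and $W_{>d}=0$. Let
\[
G_0\xleftarrow{\ \varphi_1\ }G_1\xleftarrow{\ \varphi_2\ }\cdots\longleftarrow G_{q+1}
\]
be the minimal free resolution of $W$ over $A$. By the self-duality of the Koszul complex, $\Tor^A_s(W,\kk)_t$ is dual to $\Tor^A_{q+1-s}(A/A_{>d},\kk)_{d+w_{q+1}-t}$. All syzygies of $A/A_{>d}$ have degree greater than $d$. Hence $G_0,\dots,G_q$ are generated in degrees less than $w_{q+1}$.

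For $1\le s\le q$, write $y_s=x_{n-q+s}$, $f_s=e_{n-q+s}$ and $b_s=a_{n-q+s}$. Put
\[
M=\bigoplus_{s=0}^qG_s(b_1+\cdots+b_s).
\]
Let $y_s$ act as $\varphi_s$ on $G_s$ and as zero on the other summands. Any variable outside $X\cup Y$ acts as zero. These operators are $A$-linear of the correct degrees, and the product of any two of them vanishes. So $M$ is a graded $S$-module. It is finite and free over $A$, with generators in degrees less than $w_{q+1}$. Its only local cohomology module is therefore $H^{q+1}_\m(M)$, which lives in negative degrees. Thus $\reg(M)\le q$.

Let $\kappa=\sum_{k\in X}x_k\otimes e_k$, acting on the left, and choose $z_0\in(G_0)_d$ with nonzero image in $W$. The image of $\kappa z_0$ in $W\otimes E$ is zero. Using $\kappa^2=0$ and the exactness of the resolution, we find in turn homogeneous elements
\[
z_s\in G_s\otimes\textstyle\bigwedge^s(e_0,\dots,e_q)\quad\text{with}\quad\varphi_sz_s=\kappa z_{s-1}\qquad(1\le s\le q).
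\]
In $\RR(M)$ we have
\[
\del(z_sf_{s+1}\cdots f_q)=(\kappa z_s)f_{s+1}\cdots f_q+(-1)^s(\kappa z_{s-1})f_s\cdots f_q,
\]
where the last term is absent for $s=0$. Put $z=\sum_{s=0}^q(-1)^{\binom s2}z_sf_{s+1}\cdots f_q$, which has position $(q,d-w^q)$. The sum for $\del z$ telescopes to $\pm\kappa z_q$. This lies in $M\otimes e_X$, and its coefficient has degree $d-w^q+w_{q+1}=d-\delta$. This proves (1).

The coefficient of $e_Y$ in $z$ is $z_0$. The coefficient of $e_Y$ in $\del u$ lies in $\sum_sy_sM$. The projection $M\to G_0\to W$ kills $\sum_sy_sM$ and does not kill $z_0$, which proves (2).
\end{proof}

\begin{thm}\label{thm:negative}
Assume that $\delta>0$, and let $r\ge0$. Among the modules $M$ with $H^0_\m(M)=0$ and $\reg(M)\le\lfloor n/2\rfloor$:
\begin{enumerate}
\item for each $c\ge r-1$, there is one for which $P_{r,c}$ is not a model;
\item there is one for which every model of $\RR(M_{\ge r})$ has width at least $\delta$.
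\end{enumerate}
\end{thm}

\begin{proof}
For (1), apply Lemma~\ref{lem:zigzag} with $d=c+1$. Then $\del z\in L_c$, so $z$ is a cycle of $Q_c$. If it were a boundary, then $z+\del u\in L_c$ for some $u$, contradicting Lemma~\ref{lem:zigzag}(2).

For (2), take $d=r+\delta-1$, and let $P$ be a model. By Theorem~\ref{thm:positive}(1), $L_{r-1}\oplus P$ is a differential submodule of $\RR(M)$. The quotient is $\RR(M_{\ge r})/P$, which is exact. Since $\del z\in L_{r-1}$, we have $z+\del u\in L_{r-1}\oplus P$ for some $u$. By Lemma~\ref{lem:zigzag}(2), some element of $P$ has a nonzero component in $M_{r+\delta-1}\otimes E$.
\end{proof}

Theorems~\ref{thm:positive}(3) and~\ref{thm:negative}(1), with $c=r+\sigma+1$, now give the following.

\begin{cor}\label{cor:BE}
The submodule \eqref{eqn:BE} is a model for all $M$ and all $r>\reg(M)$ if and only if the sum of the $\lfloor n/2\rfloor$ largest weights is at most the sum of the $\lfloor n/2\rfloor+1$ smallest weights.
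\end{cor}

\begin{remark}\label{rem:width}
When $\delta>0$, Theorem~\ref{thm:negative}(1) shows that \eqref{eqn:BE} cannot be repaired by increasing $r$, or the number of degrees in $N$, by an amount depending only on the weights and the regularity. Part (2) limits every other choice of submodule. Suppose that $q+1$ of the weights equal $1$ and the other $q$ equal $m$, where $q,m\ge2$. Then $\delta=\sigma-1=q(m-1)-1$. So the width in Proposition~\ref{prop:soft} is within $2$ of the best uniform bound, while Theorem~\ref{thm:main} uses only $2m$ degrees. We do not know the exact best uniform bound in general.
\end{remark}

\section{Passing to weighted projective spaces}\label{sec:variety}

Recall that $\ell=\lcm(a_0,\dots,a_n)$. Let $K$ be an $S$-module with homogeneous generators $m_1,\dots,m_s$. Consider the finitely many elements $x^\nu m_t$ such that $0\le\nu_k<\ell/a_k$ for all $k$ and $\ell$ divides $\deg(x^\nu m_t)$. They generate $K$ in every degree divisible by $\ell$. Applying this to $M$, and then to the kernel of the resulting map, we obtain a complex
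\[
G_1\to G_0\to M\to0
\]
that is exact in degrees divisible by $\ell$. Here $G_0$ and $G_1$ are finite free $S$-modules generated in degrees divisible by $\ell$. Put $M^\sharp\ce\coker(G_1\to G_0)$.

\begin{thm}\label{thm:variety}
For every $j\in\Z$, we have $\widetilde M\otimes\OO(j)\cong\widetilde{M^\sharp(j)}$ on $\Pv$. Consequently,
\[
H^p\bigl(\Pv,\widetilde M\otimes\OO(j)\bigr)\cong H^p\bigl(\Pa,\widetilde{M^\sharp}(j)\bigr)\qquad\text{for all $p$ and $j$},
\]
and one run of Algorithm~\ref{alg:main} on $M^\sharp$ computes the dimensions of these spaces in any finite range.
\end{thm}

\begin{proof}
The sections of $\widetilde K$ on the chart $x_k\ne0$ form the degree $0$ part of $K[x_k^{-\ell/a_k}]$. They depend only on the degrees of $K$ divisible by $\ell$. So $\widetilde{G_1}\to\widetilde{G_0}\to\widetilde M\to0$ is exact on $\Pv$. The ring $S[x_k^{-1}]$ has a unit of degree $\ell$, so $G_i[x_k^{-1}]$ has a basis in degree $0$. The natural maps $\widetilde{G_i}\otimes\OO(j)\to\widetilde{G_i(j)}$ are therefore isomorphisms. Taking cokernels gives the first claim. Both cohomology groups are then computed by the degree $j$ part of the \v{C}ech complex of $M^\sharp$.
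\end{proof}

Geometrically, $M^\sharp$ represents the pullback of $\widetilde M$ to the stack, and Theorem~\ref{thm:variety} is an instance of the projection formula for good moduli spaces \cite{Alper}. The proof follows that of \cite[Proposition 5.5]{BE25}, but it presents $\widetilde M$ once where that proof presents each $\OO(j)$.

\begin{example}
Take the weights $(1,1,2)$ and $M=S/(x_0,x_1)$, so that $\widetilde M$ is the structure sheaf of the singular point. We may take $G_0=S$ and $M^\sharp=S/(x_0,x_1)^2$. This module is free over $\kk[x_2]$ on generators of degrees $0$, $1$ and $1$. So $h^0(\widetilde M\otimes\OO(j))$ is $1$ for even $j$ and $2$ for odd $j$. This is the table assembled from two resolutions in \cite[Example 5.7]{BE25}.
\end{example}

\end{document}
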